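\documentclass[reqno,10pt]{amsart}
\usepackage{amssymb,mathtools}
\usepackage[colorlinks=true]{hyperref}
\theoremstyle{definition}
\newtheorem{mainthm}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\newtheorem*{rems}{Remark}
\numberwithin{equation}{section}
\def\C{{\mathbb C}}
\def\Q{{\mathbb Q}}
\def\R{{\mathbb R}}
\def\Z{{\mathbb Z}}
\def\cH{{\mathcal H}}
\def\bG{{\mathbf G}}
\DeclareMathOperator{\Cer}{Cer}
\DeclareMathOperator{\CH}{CH}
\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\pp}{pp}

\begin{document}
\title{Moving branch points, Ceresa cycles, and algebraic equivalence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fix a complex curve $C$ of genus $g$ and a topological type of connected covers of $C$ with $r$ branch points. We prove that the Ceresa cycle of a very general such cover has infinite order modulo algebraic equivalence if $g\geq 2$ and $r\geq 1$, or if $g=1$ and $r\geq 3$. This range of $(g,r)$ is optimal. The result strengthens and extends a theorem of Bhatnagar, Devadas, D'Nelly-Warady and Srinivasan, which concerns rational equivalence and $g\geq 2$. For $g\geq 2$ we prove more. It is enough to move one branch point, and the resulting one-parameter family has only finitely many exceptional points of bounded degree over a finitely generated field. For rational equivalence, only countably many nonhyperelliptic covers are exceptional. The proofs express derivatives of the Abel--Jacobi class as residues at the ramification points.
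\end{abstract}
\maketitle

Let $X$ be a smooth projective connected complex curve of genus $g(X)\geq 2$. A divisor $e$ of degree $1$ embeds $X$ in its Jacobian by $i_e(x)=[x-e]$, and defines the homologically trivial Ceresa cycle
\[ \Cer_e(X)=[i_e(X)]-[-1]_*[i_e(X)]\in \CH_1(\Jac X). \]
We write $\Cer(X)$ when $(2g(X)-2)e$ is a canonical divisor. Modulo algebraic equivalence the choice of $e$ plays no role, and we call $\Cer(X)$ \emph{algebraically torsion} if a nonzero multiple of it is algebraically equivalent to zero. Ceresa \cite{Cer83} proved that this does not happen for a very general curve of genus at least $3$.

Now fix a curve $C$ of genus $g$, a set $B\subset C$ of $r$ points, and a transitive representation $\rho\colon\pi_1(C\setminus B)\to S_d$ with nontrivial local monodromy at each point of $B$. Let $\cH=\cH_{d,r}(C,\rho)$ be the connected Hurwitz space of covers $X\to C$ obtained by moving the branch points. A \emph{slice} of $\cH$ is a connected component of a locus on which all branch points but one are fixed. Bhatnagar, Devadas, D'Nelly-Warady and Srinivasan \cite[Theorem~1]{BDDS26} showed that if $g\geq2$ and $r\geq1$, then $\Cer(X)$ has infinite order in the Chow group for a very general point of $\cH$. Our main result upgrades this to algebraic equivalence, as in Ceresa's theorem, and extends it to the optimal range.

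\begin{mainthm}\label{T:main}
Suppose that $g\geq 2$ and $r\geq 1$, or that $g=1$ and $r\geq 3$. Then, for every $C$ and $\rho$, the cycle $\Cer(X)$ has infinite order modulo algebraic equivalence for a very general point $[X\to C]$ of $\cH$. If $g\geq2$, this holds for all but countably many points of every slice of $\cH$.
\end{mainthm}

\begin{rems}
For every other pair $(g,r)$ admitting covers of genus at least $2$, the conclusion fails for some $C$ and $\rho$, even in the Chow group. See Section~\ref{S:sharp}.
\end{rems}

\begin{rems}
The proof in \cite{BDDS26} detects the Ceresa cycle through a divisor of degree zero, the relative canonical shadow of \cite{ELS24}. Such a divisor is algebraically trivial, so it carries no information modulo algebraic equivalence. It also vanishes for every Galois cover of an elliptic curve.
\end{rems}

For $g\geq 2$ we can say more about the exceptional covers. In the Chow group, the countable union of proper subvarieties excluded in \cite{BDDS26} can be replaced by the hyperelliptic locus and a countable set of points.

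\begin{mainthm}\label{T:chow}
Suppose that $g\geq2$ and that $C$ is defined over an algebraically closed field $k\subset\C$. Let $X\to C$ be a cover with $X$ nonhyperelliptic and $\Cer(X)$ torsion in the Chow group. Then all its branch points lie in $C(k)$. In particular, $\cH$ contains only countably many such covers.
\end{mainthm}

A statement about very general points says nothing over a countable field. The next theorem applies, for instance, over number fields.

\begin{mainthm}\label{T:arith}
Suppose that $g\geq2$. Let $S$ be a slice of $\cH$ which, together with its family of covers, is defined over a finitely generated field $k\subset\C$. For every $n$, there are only finitely many closed points $s\in S$ with $[k(s):k]\leq n$ for which $\Cer(X_s)$ is algebraically torsion.
\end{mainthm}

Outside the range of Theorem~\ref{T:main}, and in particular for $C=\mathbb P^1$, one simple branch point suffices.

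\begin{mainthm}\label{T:simple}
Let $g\geq0$. Suppose that one local monodromy of $\rho$ is a transposition and that $g(X)\geq4$. Then either all curves in $\cH$ are hyperelliptic, or $\Cer(X)$ has infinite order modulo algebraic equivalence for a very general point of $\cH$.
\end{mainthm}

Several other extensions of Ceresa's theorem are known. Collino and Pirola \cite{CP95} treat subvarieties of small codimension in the moduli space of curves. Shnidman and Sweeting \cite{SS26} prove nonvanishing modulo algebraic equivalence for very general plane curves and for a family of quartics with an $S_4$-action, using degeneration and large Galois images. Gao--Zhang \cite{GZ24}, Hain \cite{Hai24} and Kerr--Tayou \cite{KT24} show that the torsion locus in the Chow group is countable on a dense open subset of moduli space, but their results do not say whether that subset meets a given Hurwitz space. In the other direction, nonhyperelliptic families with torsion Ceresa cycle or torsion Abel--Jacobi class do exist \cite{Lat23,LS24,Den26}.

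\subsection*{Overview of the proofs}
The usual passage from rational to algebraic equivalence relies on large monodromy, which is not available for an arbitrary $\rho$. We use instead a local consequence of algebraic torsion: the derivative of the Abel--Jacobi class kills all derivatives of holomorphic $3$-forms on the Jacobian. In Section~\ref{S:derivative} we compute this derivative by residues at the ramification points. We work with Harris's harmonic volume \cite{Har83}, and one of our two formulas is a case of the formula of Collino and Pirola \cite{CP95}.

In Section~\ref{S:stationary} we move a single branch point. Differentiating $3$-forms twice shows that algebraic torsion forces the kernel of the derivative of the period map to be flat. Section~\ref{S:hyperbolic} rules this out for $g\geq2$, using Puiseux expansions and Riemann--Roch on $C$. (Flat holomorphic forms were related to the Ceresa cycle by Pirola and Torelli \cite{PT17}, and were studied through vector bundles on $C$ by Landesman and Litt \cite{LL24}.) For $g=1$ the kernel can be flat, and in Section~\ref{S:elliptic} we compare the constraints coming from different branch points. Section~\ref{S:loci} proves Theorems~\ref{T:chow} and~\ref{T:arith}, the latter with the open image theorem of Cadoret and Tamagawa \cite{CT13}. Section~\ref{S:sharp} proves Theorem~\ref{T:simple} and gives the examples.

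\subsection*{What is not proved here}
We do not show that the exceptional set in Theorem~\ref{T:main} lies in a proper closed subvariety, nor that Theorem~\ref{T:chow} holds modulo algebraic equivalence. Theorem~\ref{T:arith} is our partial result on the first question, and the statement about slices is our partial result on the second.

\subsection*{Notation}
After adding a level structure on $X$, we regard $\cH$ as a smooth connected variety with a universal family, finite \'etale over the space of ordered configurations $(b_1,\dots,b_r)$ in $C$. For a cover $\varphi\colon X\to C$, we let $R_i$ be the part of the ramification divisor lying over $b_i$. We omit $\varphi^*$ on forms and functions. We identify classes in $H^1(X,\C)$ with harmonic forms, and put $\langle x,y\rangle=\frac1{2\pi\sqrt{-1}}\int_X x\wedge y$.

We use two standard facts about variations of Hodge structure of geometric origin. The identity component $\bG$ of the Zariski closure of the monodromy group is semisimple \cite[\S4.2]{Del71}. The monodromy invariants form a constant subvariation \cite[\S4.1]{Del71}; this theorem of the fixed part also holds for mixed variations over a curve \cite[(4.19)]{SZ85}. Applied to a top exterior power, these facts give the following.
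\begin{itemize}
\item[(FP)] In a pure variation, a $\bG$-stable subspace that is compatible with the Hodge decomposition at one point remains so under parallel transport, with the same Hodge numbers.
\end{itemize}

\section{The derivative of the Ceresa class along a family of covers}\label{S:derivative}

Let $\mathcal X\to\Delta$ be a holomorphic family of curves $X_s$ over a polydisc, with a section $o$. We identify all the groups $H^1(X_s,\C)$ with one vector space $H$, and put $F_s=H^0(X_s,K_{X_s})\subset H$. All the Jacobians are identified with the real torus $\mathbb T=H_1(X_s,\R)/H_1(X_s,\Z)$, so the Abel--Jacobi maps based at $o$ form a smooth map $j\colon\mathcal X\to\mathbb T$. Regard $x\in H$ as an invariant form on $\mathbb T$ and put $\hat x=j^*x$. This is the unique closed $1$-form on $\mathcal X$ that restricts to the harmonic form $x$ on each fibre and to zero on $o$.

Choose a $3$-chain bounding $j(X_s)-[-1]_*j(X_s)$ for one value of $s$, and obtain chains $\Gamma_s$ for all $s$ by adding the chains swept out along paths in $\Delta$. Put
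\[ \nu(s)=\tfrac12\int_{\Gamma_s}\ \in H_3(\mathbb T,\R)\subset (\wedge^3H)^\vee. \]
Then $2\nu(s)$ modulo $H_3(\mathbb T,\Z)$ is the Abel--Jacobi class of $\Cer_{o(s)}(X_s)$. For a holomorphic tangent vector $\xi$ at $s$, put $\delta=\xi(\nu)/2\pi\sqrt{-1}$. Since $[-1]$ acts by $-1$ on invariant $3$-forms,
\begin{equation}\label{E:delta}
\delta(x_1\wedge x_2\wedge x_3)=\frac1{2\pi\sqrt{-1}}\int_{X_s}\iota_v(\hat x_1\wedge\hat x_2\wedge\hat x_3),
\end{equation}
where $v$ is a lift of $\xi$ along $X_s$. The integrand is pointwise independent of the lift, because a $3$-form restricts to zero on $X_s$. It vanishes if all three $x_i$ lie in $F_s$.

Let $c\colon\wedge^3H\to H$ be the contraction
\[ c(x_1\wedge x_2\wedge x_3)=\langle x_2,x_3\rangle x_1+\langle x_3,x_1\rangle x_2+\langle x_1,x_2\rangle x_3. \]
Integration over the chain swept out by translating $j(X_s)$ factors through $c$. Hence the restriction of the Abel--Jacobi class of $\Cer_e(X_s)$ to $\ker c$ does not depend on $e$.

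\begin{defn}
Let $T\subset\ker c$ be the span of the subspaces $\wedge^3F_s$ for $s\in\Delta$. The family is \emph{stationary} if $\delta|_T=0$ for every $s$ and every $\xi$.
\end{defn}

This condition does not depend on $o$, and it passes to subfamilies. The space $T$ contains all derivatives of holomorphic sections of $\wedge^3F$. By analytic continuation it does not change when $\Delta$ is shrunk, and it is stable under monodromy if $\Delta$ is open in the connected base of a larger family. The next lemma is the classical argument of Griffiths \cite{Gri69}.

\begin{lem}\label{L:reduction}
Consider an algebraic family of curves over a smooth irreducible variety $S$.
\begin{enumerate}
\item Either $\Cer(X_s)$ has infinite order modulo algebraic equivalence for very general $s$, or the family is stationary over some open polydisc in $S$.
\item If $\Cer(X_s)$ is torsion in the Chow group for very general $s$, then $\delta$ vanishes on $\ker c$ over some open polydisc in $S$.
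\end{enumerate}
\end{lem}

\begin{proof}
The family is defined over a countable algebraically closed field $k$, and $\Aut(\C/k)$ permutes the $k$-generic points of $S(\C)$ transitively. So if the first alternative in (1) fails, $\Cer(X_s)$ is algebraically torsion at all these points. At such a point a multiple of the cycle is the image of a degree zero divisor on some curve $Y$ under a correspondence. The image $V\subset H_3(\mathbb T,\Q)$ of $H_1(Y,\Q)$ annihilates $\wedge^3F_s$, and $\nu(s)\in q+V_\R$ for some $q\in H_3(\mathbb T,\Q)$. There are countably many pairs $(V,q)$, and for each pair these two conditions define a closed subset of a given polydisc. By Baire's theorem one of these subsets contains an open polydisc. There $V$ annihilates $T$, so $\nu|_T$ is constant.

In (2), the restriction of $\nu(s)$ to $\ker c$ is rational for very general $s$, and the same argument applies.
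\end{proof}

\subsection{Residue formulas}
Now let $\Delta$ be a disc with coordinate $s$, let $\xi=\partial/\partial s$, and let $\varphi\colon\mathcal X\to C$ be a family of covers in $\cH$. We take $o$ to lie over a fixed point of $C$ that is not a branch point. A prime denotes the derivative of an $H$-valued function of $s$. Let $R$ be the sum of the $R_i$ over those branch points that move, and put
\[ L=H^0(X_s,\mathcal O(R)),\qquad W=H^0(X_s,K_{X_s}-R)\subset F. \]
For holomorphic sections $\omega,\eta$ of $F$, put $\theta(\omega,\eta)=\langle\eta,\omega'\rangle$. This is a symmetric bilinear form on each $F_s$, the derivative of the period map. Its kernel is
\[ U=\{\omega\in F:\omega'\in F\}. \]

Let $D$ be the meromorphic lift of $\partial/\partial s$ that is tangent to the fibres of $\varphi\colon\mathcal X\to C$. If $z$ is a local coordinate on $C$ near a branch point $b=b(s)$, then near a point above $b$ we have coordinates $(w,s)$ in which
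\[ z=b(s)+w^m,\qquad D=\frac{\partial}{\partial s}-\frac{\dot b}{mw^{m-1}}\frac{\partial}{\partial w},\qquad \dot b=\frac{db}{ds}. \]
The field $D$ acts on relative forms by $D(f\,dz)=(Df)\,dz$. For $x\in H$, let $h_x$ be the function $\hat x(D)$ on $X_s\setminus R$. It vanishes at $o$. Using the lift $D$ in \eqref{E:delta} gives
\begin{equation}\label{E:h}
\delta(x_1\wedge x_2\wedge x_3)=\frac1{2\pi\sqrt{-1}}\int_{X_s}\bigl(h_{x_1}\,x_2\wedge x_3+h_{x_2}\,x_3\wedge x_1+h_{x_3}\,x_1\wedge x_2\bigr).
\end{equation}
In the sums below, $p$ runs over the points of $R$, and $z$ and $b$ refer to the branch point under $p$. Part (2) of the next lemma is Rauch's variational formula.

\begin{lem}\label{L:h}
Let $\omega,\eta$ be holomorphic sections of $F$.
\begin{enumerate}
\item We have $dh_\omega=D\omega-\omega'$, and $h_\omega+\dot b\,\omega/dz$ is smooth near each $p$.
\item We have $\theta(\omega,\eta)=\sum_p\dot b\,\Res_p(\omega\eta/dz)$. In particular $W\subset U$.
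\item If $\omega\in U$, then $h_\omega\in L$. If $\omega\in W$, then $h_\omega=0$ and $\omega'=D\omega$.
\item If $x\in H^1(C,\C)$, then $h_x=0$.
\end{enumerate}
\end{lem}

\begin{proof}
Write $\omega=\sum a_l(s)x_l$ with $x_l\in H$. The form $\sum a_l\hat x_l$ restricts to $\omega$ on each fibre. By Cartan's formula its Lie derivative along $D$ restricts to $\omega'+dh_\omega$. Together with the local expression for $D$, this proves (1). In particular
\begin{equation}\label{E:dbar}
\bar\partial h_\omega=-(\omega')^{0,1}\quad\text{on }X_s\setminus R.
\end{equation}
Thus $\eta\wedge\omega'=d(h_\omega\eta)$ there, and Stokes' theorem gives (2). If $\omega\in U$, then $h_\omega$ is meromorphic by \eqref{E:dbar}, with poles bounded by $R$. If $\omega\in W$, it has no poles and vanishes at $o$. This proves (3). In (4), $\hat x$ is pulled back from $C$, so it kills $D$.
\end{proof}

For $\alpha\in W$ and $\omega,\eta\in F$, put
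\[ Q(\alpha;\omega,\eta)=\sum_p\dot b^{\,2}\,\Res_p\frac{\alpha\,\omega\,\eta}{dz^2}. \]

\begin{prop}\label{P:formulas}
Let $\alpha\in W$.
\begin{enumerate}
\item For $\omega\in U$ and $x\in H$, the form $h_\omega\alpha$ is holomorphic and $\delta(\alpha\wedge\omega\wedge x)=-\langle h_\omega\alpha,x\rangle$.
\item For sections $\omega,\eta$ of $F$, we have $\delta(\alpha\wedge\omega\wedge\eta'+\alpha\wedge\eta\wedge\omega')=Q(\alpha;\omega,\eta)$.
\end{enumerate}
\end{prop}

\begin{proof}
We have $h_\alpha=0$, and the wedge product of two holomorphic forms on $X_s$ is zero. So for $\omega\in F$ the integrand in \eqref{E:h} for $\alpha\wedge\omega\wedge x$ is $h_\omega\,x\wedge\alpha$. With Lemma~\ref{L:h}(3), this gives (1). By \eqref{E:dbar}, the integrand in (2) is
\[ h_\omega\,\eta'\wedge\alpha+h_\eta\,\omega'\wedge\alpha=-d(h_\omega h_\eta\alpha). \]
Near $p$, the function $\alpha/dz$ is holomorphic, so $h_\omega h_\eta\alpha$ differs from $\dot b^2\alpha\omega\eta/dz^2$ by a bounded form. Stokes' theorem now gives (2).
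\end{proof}

\section{Stationary families with one moving branch point}\label{S:stationary}

In this section only one branch point $b$ moves, and we take $s=z(b)$, so that $\dot b=1$. After replacing $\Delta$ by a suitable smaller disc, we may make the following assumptions. The spaces $L$, $W$ and $U$ have constant dimension, so they form holomorphic vector bundles. If $g\geq1$, then $dz$ extends to a holomorphic form on $C$. If $g\geq2$, there is a second holomorphic form $u(z)\,dz$ on $C$ such that $u_z=du/dz$ has no zero on $\Delta$.

\begin{prop}\label{P:flat}
Suppose that the family is stationary.
\begin{enumerate}
\item For sections $\alpha,\omega$ of $W$ and $\eta$ of $F$, we have $Q(\alpha;\omega',\eta)=Q(\omega;\alpha',\eta)$.
\item If $g\geq1$, then $U=W+L\,dz$ and $L\cdot W\subset U$.
\item If $g\geq1$, then $U$ is flat: the derivative of a section of $U$ is a section of $U$.
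\end{enumerate}
\end{prop}

\begin{proof}
Let $\alpha$ be a section of $W$, and let $\omega,\eta$ be sections of $F$. Since $\alpha'\in F$, the element
\[ (\alpha\wedge\omega\wedge\eta)'-\alpha'\wedge\omega\wedge\eta=\alpha\wedge\omega\wedge\eta'-\alpha\wedge\eta\wedge\omega' \]
lies in $T$. Proposition~\ref{P:formulas}(2) therefore gives
\begin{equation}\label{E:half}
\delta(\alpha\wedge\omega\wedge\eta')=\tfrac12Q(\alpha;\omega,\eta).
\end{equation}
From now on let $\omega$ be a section of $U$. Then $\omega'\in F$, so $\alpha\wedge\omega\wedge\eta'$ lies in $T$ for every $s$, and so does its derivative. Applying $\delta$ to these two elements gives
\begin{gather}
\langle h_\omega\alpha,\eta'\rangle=0,\label{E:first}\\
\delta(\alpha'\wedge\omega\wedge\eta')+\tfrac12Q(\alpha;\omega',\eta)-\langle h_\omega\alpha,\eta''\rangle=0.\label{E:second}
\end{gather}
If $\omega$ is a section of $W$, then $h_\omega=0$, and the first term of \eqref{E:second} is $-\frac12Q(\omega;\alpha',\eta)$ by \eqref{E:half}. This proves (1).

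Let $g\geq1$. For $h\in L$, the form $h\,dz$ is holomorphic and $\theta(h\,dz,\eta)=\sum_p\Res_p(h\eta)=0$. So $L\,dz\subset U$, and comparing polar parts gives $h_{h\,dz}=h(o)-h$. Conversely, $\omega+h_\omega dz\in W$ for every $\omega\in U$. Equation \eqref{E:first} says that $h_\omega\alpha\in U$, and (2) follows.

Define a holomorphic endomorphism $P$ of the bundle $U$ by $P\omega=-h_\omega dz$. It kills $W$, and $\omega-P\omega\in W$, so $P^2=P$. Take $\alpha=dz$ in \eqref{E:second}. Then $\alpha'=0$ and $Q(dz;\cdot,\cdot)=\theta$, so
\[ \tfrac12\theta(\omega',\eta)+\langle P\omega,\eta''\rangle=0. \]
Differentiating $\langle P\omega,\eta'\rangle=0$ shows that the second term equals $-\theta((P\omega)',\eta)$. Hence $(\frac12\omega-P\omega)'$ lies in $U$. The endomorphism $\frac12-P$ has square $\frac14$, so every section of $U$ has the form $\frac12\omega-P\omega$. This proves (3).
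\end{proof}

\subsection{Expansions at the branch points}
Let $A=\C^d$ be the permutation representation $\rho$, viewed as the algebra of functions on a fibre, with the bilinear form $(a,\tilde a)=\sum_l a_l\tilde a_l$. A function or form on $X$ gives an equivariant $A$-valued function or form on the universal cover of $C\setminus B$. So it makes sense to say that it takes values in a subrepresentation $N\subset A$.

Let $\sigma_i$ be the local monodromy at $b_i$. Near $b_i$ a meromorphic function has an expansion
\[ f=\sum_\mu f_\mu\,(z-b_i)^\mu,\qquad f_\mu\in A,\quad \sigma_if_\mu=e^{2\pi\sqrt{-1}\mu}f_\mu. \]
The form $f\,dz$ is holomorphic over $b_i$ exactly when only exponents $\mu>-1$ occur. It vanishes along $R_i$ exactly when only exponents $\mu\geq0$ occur.

Let $n_i(N)$ be the codimension of $N^{\sigma_i}$ in $N$. We say that $N$ is \emph{ramified} at $b_i$ if $n_i(N)>0$. Let $\mathcal E_i(N)$ be the summand of $\varphi_*\mathcal O(\sum_{j\neq i}R_j)$ consisting of functions with values in $N$. Then
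\[ W_i(N)=H^0(C,\mathcal E_i(N)\otimes K_C) \]
is the space of forms in $H^0(X,K_X-R_i)$ with values in $N$.

\begin{lem}\label{L:degree}
For $N\neq0$, with complex conjugate $\overline N$, we have
\[ \deg\mathcal E_i(N)>-\dim N,\qquad \deg\mathcal E_i(N)+\deg\mathcal E_i(\overline N)=\sum_{j\neq i}n_j(N)-n_i(N). \]
\end{lem}

\begin{proof}
Differentiation is a logarithmic connection on $\mathcal E_i(N)$. Its residues have eigenvalues in $[0,1)$ at $b_i$ and in $(-1,0]$ at the other branch points, and the degree is minus the sum of all these eigenvalues. Passing to $\overline N$ replaces a nonzero eigenvalue $\mu$ by $1-\mu$ at $b_i$, and by $-1-\mu$ elsewhere.
\end{proof}

Return to the family in which only $b=b_i$ moves, and write $\sigma=\sigma_i$. We have $A=A^\sigma\oplus A_*$, where $A_*=\bigoplus_{-1<\lambda<0}A_\lambda$ and $\sigma$ acts on $A_\lambda$ by $e^{2\pi\sqrt{-1}\lambda}$. For $f\,dz\in F$, put $\pp(f)=\sum_{-1<\lambda<0}f_\lambda\in A_*$. Lemma~\ref{L:h}(2) becomes
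\begin{equation}\label{E:theta}
\theta(f\,dz,\tilde f\,dz)=(\pp(f),\pp(\tilde f)).
\end{equation}
In the family the coefficients $f_\mu$ depend on $s$, and $D$ differentiates in $s$ with $z$ fixed. Thus
\begin{equation}\label{E:D}
(Df)_{\mu-1}=\dot f_{\mu-1}-\mu f_\mu.
\end{equation}

\begin{lem}\label{L:coefficients}
Suppose that the family is stationary, and that either $g\geq2$, or $g=1$ and $L=\C$. Put $I=\pp(L)\subset A_*$. Then every irreducible $N\subset A$ with $W_i(N)\neq0$ is contained in $A^\sigma\oplus I$.
\end{lem}

\begin{proof}
By Proposition~\ref{P:flat}, $U=W+L\,dz$ is flat, and $\pp(f)\in I$ whenever $f\,dz\in U$. For a section $h$ of $L$, Lemma~\ref{L:h}(1) gives $(h\,dz)'=Dh\,dz+dh$. The coefficients of this form are the $\dot h_\mu$, so $\frac{d}{ds}\pp(h)\in I$. Hence $I$ does not depend on $s$.

We claim that
\begin{equation}\label{E:claim}
f_\mu\in I\quad\text{for all $s$, all $f\,dz\in U_s$ and all $\mu\notin\Z$.}
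\end{equation}
This implies the lemma. Indeed, the values of a nonzero element of $W_i(N)\subset U$ span $N$, by irreducibility. By analytic continuation its values near $b$ already span $N$, and by \eqref{E:claim} these lie in $A^\sigma\oplus I$.

When $g\geq2$, put $t=(u(z)-u(s))/u_z(s)=(z-s)+O((z-s)^2)$. Then $t\,dz$ is holomorphic on $C$. For a section $h$ of $L$, the form $th\,dz$ is a section of $W$, so its derivative $D(th)\,dz$ is a section of $U$. By \eqref{E:D},
\begin{equation}\label{E:grading}
\pp(D(th))=-\sum_{-1<\lambda<0}(\lambda+1)h_\lambda.
\end{equation}
So $I$ is stable under the operator that multiplies $A_\lambda$ by $\lambda+1$, and therefore $I=\bigoplus_\lambda(I\cap A_\lambda)$. This proves \eqref{E:claim} for $\mu<0$. When $L=\C$ that case is clear, since $U=W$.

Now let $\mu>0$ be a noninteger, and assume \eqref{E:claim} for all smaller exponents. Let $\kappa(f)$ be the class of $f_\mu$ in $A/I$. If $f\,dz$ is a section of $W$, then $Df\,dz$ is a section of $U$. Both $(Df)_{\mu-1}$ and $\dot f_{\mu-1}$ lie in $I$, so \eqref{E:D} gives $\kappa(f)=0$. This completes the induction when $L=\C$.

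When $g\geq2$, let $h$ be a section of $L$ with $\pp(h)\in A_\lambda$ for a single $\lambda$. Such sections span $L$. By induction $(th)_\mu\in I$ and $(th)_{\mu+1}\equiv h_\mu\pmod I$, so
\[ \kappa(D(th))=-(\mu+1)\kappa(h). \]
On the other hand, $(D(th)+(\lambda+1)h)\,dz$ lies in $W$ by \eqref{E:grading}, so $\kappa(D(th))=-(\lambda+1)\kappa(h)$. As $\lambda<0<\mu$, we get $\kappa(h)=0$. This proves \eqref{E:claim}.
\end{proof}

\section{Slices over a hyperbolic curve are never stationary}\label{S:hyperbolic}

\begin{prop}\label{P:hyperbolic}
If $g\geq2$, the universal family is not stationary over any disc in a slice of $\cH$.
\end{prop}

\begin{proof}
Suppose it is, and let $b_i$ be the moving point. For every irreducible $N\subset A$, Riemann--Roch and Lemma~\ref{L:degree} give
\[ \dim W_i(N)\geq\deg\mathcal E_i(N)+(g-1)\dim N>(g-2)\dim N\geq0. \]
Lemma~\ref{L:coefficients} then gives $A=A^\sigma\oplus I$, that is, $I=A_*$. The space $A_*$ is nonzero because $\sigma\neq1$, and the bilinear form is nondegenerate on it. But $\theta$ vanishes on $L\,dz$, so $I$ is isotropic by \eqref{E:theta}. This is a contradiction.
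\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:main} for $g\geq2$]
Apply Lemma~\ref{L:reduction}(1) to a slice, or to $\cH$. In both cases Proposition~\ref{P:hyperbolic} excludes the second alternative.
\end{proof}

\section{Three branch points suffice over an elliptic curve}\label{S:elliptic}

Let $g=1$ and $r\geq3$, and let $z$ be a linear coordinate on $C$. Throughout this section we suppose that the family is stationary over an open polydisc $\Delta\subset\cH$ with coordinates $b_1,\dots,b_r$. By Lemma~\ref{L:reduction}(1), it suffices to reach a contradiction. Write $D_i,L_i,W_i,U_i,Q_i$ for the objects obtained by moving only $b_i$. We shrink $\Delta$ so that all these spaces have constant dimension.

\begin{lem}\label{L:onebad}
There is at most one index $i$ with $L_i\neq\C$.
\end{lem}

\begin{proof}
For $i\neq j$ we have $L_i\,dz\subset W_j$. Let $h$ and $y$ be sections of $L_i$ and $L_j$. By Proposition~\ref{P:flat}, both $yh\,dz$ and $D_jh\,dz$ lie in $U_j=W_j+L_j\,dz$. Neither $yh$ nor $D_jh$ has poles outside the fibres over $b_i$ and $b_j$. Hence
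\begin{equation}\label{E:split}
yh\in L_i+L_j,\qquad D_jh\in L_i+L_j.
\end{equation}
Suppose now that $L_i\neq\C$ and $L_j\neq\C$. Let $M\subset\C(X_s)$ be the field generated by $L_1,\dots,L_r$.

We first show that $M$ is a rational function field. The spaces $L_l$ with $l\neq j$ act by multiplication, as commuting operators, on polar parts over $b_j$. By \eqref{E:split} they preserve the subspace $L_j/\C$. Choose a nonconstant $y_j\in L_j$ whose polar part is a common eigenvector. Fix $l\neq j$ and put $n=\dim L_l$. The elements of $L_l$ with eigenvalue zero form a hyperplane, and multiplication by $y_j$ maps it into $L_l$. Imposing $n-1$ linear conditions in turn, we find $v\neq0$ such that $v,y_jv,\dots,y_j^{n-1}v$ all lie in $L_l$. They form a basis. As $1\in L_l$, it follows that $L_l\subset\C(y_j)$. By symmetry $L_j\subset\C(y_i)$ for some $y_i\in L_i$. Thus $M=\C(y_j)$.

Next we show that $D_ih\in M$ for every section $h$ of $L_i$. The class of $D_ih$ in $\C(X_s)/M$ depends only on the value of $h$ at $s$, so these classes form a finite-dimensional complex vector space. Take a section $y$ of $L_j$ that is nonconstant on $X_s$, and use \eqref{E:split} to write $yh=h_1+y_1$ with sections $h_1$ of $L_i$ and $y_1$ of $L_j$. Since $D_iy$ and $D_iy_1$ lie in $M$, applying $D_i$ gives
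\[ y\,D_ih\equiv D_ih_1\pmod M. \]
So our finite-dimensional space is stable under multiplication by $y$. It is therefore killed by a nonzero polynomial in $y$. As $\C(X_s)/M$ is a vector space over $M$, the space is zero.

We now know that $D_lh\in M$ for all $l$. The vector field $\partial/\partial z+\sum_lD_l$ translates the whole cover. It is holomorphic and tangent to $R_i$, so it preserves sections of $L_i$. Hence $\partial h/\partial z\in M$. For nonconstant $h$, this shows that $dz=dh/(\partial h/\partial z)$ is the pullback of a meromorphic form under $y_j\colon X_s\to\mathbb P^1$. A form with a pole cannot pull back to a holomorphic form, so this is impossible.
\end{proof}

Number the branch points so that $L_i=\C$, and hence $U_i=W_i$, for $i\geq2$.

\begin{lem}\label{L:balance}
If $i\geq2$ and an irreducible $N\subset A$ is ramified at $b_i$, then $W_i(N)=0$ and $n_i(N)=\sum_{j\neq i}n_j(N)$.
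\end{lem}

\begin{proof}
The first claim is Lemma~\ref{L:coefficients} with $I=0$. The space $H^1(X,K_X-R_i)=L_i^\vee$ has dimension $1$, which the trivial subrepresentation of $A$ accounts for. So $\mathcal E_i(N)\otimes K_C$ has no cohomology, and $\deg\mathcal E_i(N)=0$. The same holds for $\overline N$, and Lemma~\ref{L:degree} gives the second claim.
\end{proof}

The \emph{type} of an irreducible $N\subset A$ is the set of indices at which it is ramified. Let $A_J$ be the sum of the irreducible subrepresentations of type $J$. The decomposition $A=\bigoplus A_J$ is orthogonal and defined over $\Q$.

\begin{lem}\label{L:triangle}
We have $r=3$, the nonempty types that occur are exactly $\{1,2\}$, $\{1,3\}$ and $\{2,3\}$, and $A_{ij}A_{il}\subset A_{jl}$ for $\{i,j,l\}=\{1,2,3\}$.
\end{lem}

\begin{proof}
A type with at least three elements would contain two indices $i,j\geq2$, and Lemma~\ref{L:balance} would give $n_i>n_j>n_i$. So every type has at most two elements. By the same lemma, the only possible singleton is $\{1\}$.

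The sum of the $A_J$ with $i\notin J$ is the subalgebra fixed by the normal closure of $\sigma_i$. The sum of the others is the kernel of averaging over this subgroup, so it is a module over that subalgebra. Consequently $A_JA_{J'}$ involves only types containing the symmetric difference $J\triangle J'$. If $J$ and $J'$ occur, then $A_JA_{J'}\neq0$, because there are nonzero meromorphic functions with values in $A_J$ and in $A_{J'}$, and $\C(X)$ is a field. Thus $|J\triangle J'|\leq2$. If equality holds, then $J\triangle J'$ occurs and $A_JA_{J'}\subset A_{J\triangle J'}$. In particular, every nonempty type meets every type with two elements.

Every index belongs to some type. Choose a type $J$ containing $2$; it is a pair. Since $r\geq3$, some type $J'$ is not contained in $J$, and it must be a pair meeting $J$. Then $J$, $J'$ and $J\triangle J'$ are the three pairs in a set of three indices. Any nonempty type has at most two elements and meets all three pairs, so it is one of them.
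\end{proof}

The decomposition of $A$ gives an orthogonal decomposition $H=\bigoplus H_J$ of rational variations of Hodge structure over $\cH$. Here $F_J=F\cap H_J$ consists of the holomorphic forms with values in $A_J$.

\begin{lem}\label{L:product}
The space $T$ contains $H_{12}\wedge H_{13}\wedge H_{23}$.
\end{lem}

\begin{proof}
Let $\bG_J$ be the connected algebraic monodromy group of $H_J$, and let $\bG\subset\bG_{12}\times\bG_{13}\times\bG_{23}$ be that of $H_{12}\oplus H_{13}\oplus H_{23}$. The variation $H_{ij}$ comes from the largest subcover that is unramified over the third point $b_l$. Up to translation and finitely many choices, this subcover is determined by $b_i-b_j$. So, after passing to finite \'etale covers, $H_{ij}$ is pulled back along $b_i-b_j\colon\cH\to C\setminus\{0\}$. Thus moving only $b_l$ gives finite monodromy on $H_{ij}$, while moving only $b_i$ gives a subgroup of finite index in its monodromy group.

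Moving $b_1$ and moving $b_2$ therefore produce subgroups of $\bG$ that lie in $\bG_{12}\times\bG_{13}\times1$ and in $\bG_{12}\times1\times\bG_{23}$, and that both surject onto $\bG_{12}$. Since $\bG_{12}$ is semisimple, their commutators generate $\bG_{12}\times1\times1$. By symmetry, $\bG$ is the whole product.

As $T$ is $\bG$-stable and contains $F_{12}\wedge F_{13}\wedge F_{23}$, it remains to show that $\bG_JF_J$ spans $H_J$ for each pair $J$. The orthogonal complement of this span in $H_J$ is a $\bG_J$-stable subspace of $F_J$. By (FP) it stays in $F_J$ under parallel transport, so it lies in every $U_i$. For $i\in J$ with $i\geq2$, Lemma~\ref{L:balance} gives $U_i\cap F_J=W_i\cap F_J=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:main} for $g=1$]
The bundle $\mathcal E_3(A_{12})$ has positive degree by Lemma~\ref{L:degree}, so there is a nonzero $\alpha\in F_{12}\subset W_3$. It comes from the largest subcover $Y$ that is unramified over $b_3$, and $Y$ does not change when $b_3$ moves. Let $p$ be a point over $b_3$ of ramification index $m\geq2$. Its image in $Y$ moves with $b_3$, so after moving $b_3$ we may assume that $\alpha/dz$ does not vanish at $p$.

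Since $L_3=\C$, the restriction map $F\to K_X|_{R_3}$ is surjective. Choose $\omega,\eta\in F$ with orders $0$ and $m-2$ at $p$, and vanishing along the rest of $R_3$. Then $Q_3(\alpha;\omega,\eta)\neq0$.

On the other hand, $Q_3(\alpha;\cdot,\cdot)$ vanishes on every pair of summands of $F$. If one argument lies in $F_\emptyset\oplus F_{12}\subset W_3$, there is no pole over $b_3$. If both lie in $F_{13}$, the sum of the residues is zero, because $A_{12}A_{13}\subset A_{23}$ is orthogonal to $A_{13}$. The same applies if both lie in $F_{23}$. If one lies in $F_{13}$ and the other in $F_{23}$, then Proposition~\ref{P:formulas}(2) and Lemma~\ref{L:product} express $Q_3$ as a value of $\delta$ on $T$, which is zero. This contradiction completes the proof.
\end{proof}

\section{The exceptional covers of a hyperbolic curve}\label{S:loci}

\subsection{Torsion in the Chow group}

\begin{proof}[Proof of Theorem~\ref{T:chow}]
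We may assume that $k$ is countable. The space $\cH$ is defined over $k$. Suppose that the given cover is not a $k$-point, and let $S$ be the smooth locus of its Zariski closure over $k$. Then $\dim S>0$. A very general point of $S$ is conjugate to the given one under $\Aut(\C/k)$, so it is nonhyperelliptic and has torsion Ceresa cycle. By Lemma~\ref{L:reduction}(2), there is a disc in $S$, and a nonhyperelliptic fibre $X$ over it, at which $\delta$ vanishes on $\ker c$ and some $\dot b_i$ is nonzero.

Choose $\alpha\in H^0(C,K_C)$ not vanishing at $b_i$. As $g\geq2$, there are $x,y\in H^1(C,\C)$ orthogonal to $\alpha$ with $\langle x,y\rangle=1$. By Lemma~\ref{L:h}(4) and \eqref{E:h}, we have $\delta(\alpha\wedge x\wedge y)=0$. For sections $\omega,\eta$ of $F$ we have $\langle\alpha,\eta'\rangle=0$, so
\[ \alpha\wedge\omega\wedge\eta'-\theta(\omega,\eta)\,\alpha\wedge x\wedge y\in\ker c. \]
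Hence $\delta(\alpha\wedge\omega\wedge\eta')=0$, and $Q(\alpha;\omega,\eta)=0$ by Proposition~\ref{P:formulas}(2). By Max Noether's theorem the products $\omega\eta$ span $H^0(X,2K_X)$. Therefore
\[ \sum_p\dot b^{\,2}\,\Res_p\frac{\alpha\,q}{dz^2}=0\qquad\text{for all }q\in H^0(X,2K_X). \]
But $\deg R<\deg K_X$ by Riemann--Hurwitz, so $H^1(X,2K_X-R)=0$. We can thus choose $q$ with order exactly $m-2$ at one point over $b_i$ of index $m\geq2$, and vanishing along the rest of $R$. For this $q$ the sum has exactly one nonzero term, which is a contradiction.
\end{proof}

\begin{rems}
Hyperelliptic covers must be excluded. If $C$ is $y^2=f(x)$, then the curves $y^2=f(q(x))$, for a varying rational function $q$, form positive-dimensional families of covers of $C$ with torsion Ceresa cycle.
\end{rems}

\subsection{Points of bounded degree}
We use the following result.

\begin{thm}[Cadoret--Tamagawa {\cite{CT13}}]\label{T:CT}
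Let $S$ be a smooth geometrically connected curve over a field $k$ that is finitely generated over $\Q$. Consider a continuous representation $\pi_1(S)\to\mathrm{GL}_m(\Z_\ell)$ such that the image of $\pi_1(S_{\bar k})$ has perfect Lie algebra. For every $n$, and for all but finitely many closed points $s$ with $[k(s):k]\leq n$, the image of $\mathrm{Gal}(\bar k/k(s))$ is open in the image of $\pi_1(S)$.
\end{thm}

\begin{proof}[Proof of Theorem~\ref{T:arith}]
We may replace $k$ by a finite extension, remove finitely many points of $S$, and pass to finite covers of $S$. So we may assume that the family has a section $o$ and that its algebraic monodromy group is connected. Let $\mathbb V$ be the variation with fibres $H_3(\Jac X_s,\Q)(-1)$, of weight $-1$. The cycle $\Cer_o$ defines, through homology relative to its support, an extension
\[ 0\to\mathbb V\to\mathbb E\to\Q\to0 \]
of variations of mixed Hodge structure. Its $\ell$-adic realization is a representation of the arithmetic fundamental group of $S$. Write $\mathbb V=\mathbb V_0\oplus\mathbb V_1$, where $\mathbb V_0$ is the fixed part and $\mathbb V_1$ has no invariants, and put $\mathbb E_1=\mathbb E/\mathbb V_0$.

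The algebraic monodromy group of $\mathbb E_1$ is an extension of a connected semisimple group by a subrepresentation of $\mathbb V_1$. So its Lie algebra is perfect. A linear Lie algebra has the same derived algebra as its algebraic hull \cite[7.9]{Bor91}, so the geometric $\ell$-adic image has perfect Lie algebra too. By Theorem~\ref{T:CT}, it suffices to show that $\Cer(X_s)$ is not algebraically torsion at a closed point $s$ where the Galois image on $\mathbb E_1\otimes\Q_\ell$ is open.

Suppose it is. Over a finite extension $k'$ of $k(s)$, a multiple of $\Cer_o(X_s)$ is then the image of a degree zero divisor on a curve $Y$ under a correspondence. Let $V\subset\mathbb V_{1,s}$ be the image of $H_1(Y,\Q)$. It is a Hodge substructure of types $(-1,0)$ and $(0,-1)$. By functoriality of the $\ell$-adic Abel--Jacobi map, $V\otimes\Q_\ell$ is stable under $\mathrm{Gal}(\bar k/k')$, and $(\mathbb E_{1,s}/V)\otimes\Q_\ell\to\Q_\ell$ splits equivariantly. By openness, both statements also hold for a subgroup of finite index in $\pi_1(S(\C),s)$. Pass to the corresponding cover.

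By (FP), $V$ extends to a subvariation with the same Hodge types, so it annihilates $T$. The invariants of $\mathbb E_1/V$ form a line mapping onto $\Q$. By the theorem of the fixed part, this line splits the extension $\mathbb E_1/V$ of mixed Hodge structures at every point. So $\nu$ is rational modulo $(\mathbb V_0+V)_\R$, hence locally constant modulo this subspace. At each point $t$ we can therefore write $\delta=\delta_0+\delta_1$ with $\delta_0\in\mathbb V_{0,\C}$ and $\delta_1\in V_\C$.

Both $\delta$ and $\delta_1$ annihilate $\wedge^3F_t$, so $\delta_0$ does too. This says that $\delta_0$ lies in the step $F^{-1}$ of the Hodge filtration. That filtration is constant on $\mathbb V_0$, so $\delta_0$ annihilates $T$. Hence the family is stationary, contradicting Proposition~\ref{P:hyperbolic}.
\end{proof}

\section{The remaining values of $(g,r)$}\label{S:sharp}

\subsection{Covers with a simple branch point}

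\begin{proof}[Proof of Theorem~\ref{T:simple}]
Suppose that both alternatives fail. By Lemma~\ref{L:reduction}(1), there is a stationary family of nonhyperelliptic covers over a disc, in which only the simple branch point moves. Then $R$ is a single point $p$, with local coordinate $w=\sqrt{z-s}$. After shrinking the disc, the set $\Sigma$ of orders of vanishing of holomorphic forms at $p$ is constant. It contains $0$ and $1$, since $X$ is not hyperelliptic.

If a section $\omega$ of $F$ has order exactly $n\geq2$ along $p$, then $\omega'=D\omega$ has order exactly $n-2$, by \eqref{E:D}. So $n\in\Sigma$ and $n\geq2$ imply $n-2\in\Sigma$. If $2\notin\Sigma$, it follows that $\Sigma=\{0,1,3,\dots,2g(X)-3\}$, which contains $5$ because $g(X)\geq4$. Then $3$ lies in the Weierstrass semigroup of $p$ and $6$ does not, which is absurd.

So there are sections $\eta,\alpha,\omega$ of orders $0,1,2$. The form $\alpha\omega'\eta/dz^2$ has a simple pole at $p$, while $\omega\alpha'\eta/dz^2$ is holomorphic there. This contradicts Proposition~\ref{P:flat}(1).
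\end{proof}

\subsection{The range in Theorem~\ref{T:main} is optimal}
Outside that range, covers of genus at least $2$ exist only for the pairs listed below. In each example every curve in $\cH$ is hyperelliptic, so its Ceresa cycle is torsion in the Chow group.
\begin{enumerate}
\item For $g\geq2$ and $r=0$, take the identity map of a hyperelliptic curve.
\item For $g=1$ and $r=1$, send the two standard generators of $\pi_1(C\setminus B)$ to distinct transpositions in $S_3$. The covers have genus $2$.
\item For $g=1$ and $r=2$, take double covers. They have genus $2$.
\item For $g=0$ and $r\geq3$, take the map $x^5$ on the curve $y^2=f(x^5)$, where $f$ is separable of degree $r-2$ and $f(0)\neq0$.
\end{enumerate}

The condition $r\geq3$ for $g=1$ is needed even for nonhyperelliptic covers. Let $X$ be the $(\Z/2\Z)^4$-cover of $\mathbb P^1$ branched at five points, and let $C$ be the double cover branched at four of them. Then $X\to C$ is branched exactly at the two points above the fifth. Moving the fifth point and translating on $C$ gives the whole Hurwitz space. These $X$ are the Humbert curves. They are nonhyperelliptic of genus $5$, and Laterveer \cite{Lat23} proved that their Ceresa cycles are torsion.

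\end{document}
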